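\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{repmain}{Theorem \ref{th:main}}
\newtheorem*{reppip}{Theorem \ref{th:PIP}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Smn}{\mathcal{S}_{m,n}}
\newcommand{\Cmn}{C_{m,n}}

\begin{document}
\title{\textsf{Straightening a robotic arm in a tunnel.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila, Bastidas, Ceballos, and Guo proved that the configuration space of a robotic arm in a rectangular tunnel is a $\mathrm{CAT}(0)$ cubical complex. We give a short proof of their theorem, based on one observation: in any position of the arm, all the legal moves that carry a joint to the right can be performed at once. We also give a direct proof of their description of this space by a poset with inconsistent pairs.
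\end{abstract}

\section{\textsf{Introduction}}

The robotic arm $R_{m,n}$ is a chain of $n$ unit links in a tunnel of width $m$. It starts at the lower left corner, each link points up, down, or right, and it never visits a point twice. Figure~\ref{fig:arm} shows an example. As long as these rules are respected, the arm can change position in two ways:

\smallskip
\noindent $\bullet$ \emph{Corner switch:} A horizontal link and an adjacent vertical link trade places.

\noindent $\bullet$ \emph{End flip:} The last link turns from vertical to horizontal, or from horizontal to vertical.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray!50] (0,0) grid (7,2);
\draw[thick] (7,0)--(0,0)--(0,2)--(7,2);
\draw[line width=2pt, blue] (0,0)--(0,1)--(2,1)--(2,2)--(3,2)--(3,1)--(4,1);
\foreach \x/\y in {0/0,0/1,1/1,2/1,2/2,3/2,3/1,4/1}
  \fill[blue] (\x,\y) circle (2.8pt);
\draw[->, thick, red] (0.15,0.85)--(0.85,0.15);
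\draw[->, thick, red] (3.15,1.15)--(3.85,1.85);
\draw[red, fill=white] (1,0) circle (2.8pt);
\draw[red, fill=white] (4,2) circle (2.8pt);
\end{tikzpicture}
\caption{A position of $R_{2,7}$, and the two legal moves that carry a joint to the right.}
\label{fig:arm}
\end{figure}

The positions of the arm are the vertices of a cubical complex, the \emph{configuration space} $\Smn$, whose cubes record the moves that can be made simultaneously. Our goal is a simple proof of the main result of Ardila, Bastidas, Ceballos, and Guo.

\begin{theorem}[{\cite[Theorem 1.2]{ABCG}}]\label{th:main}
For all $m,n\geq 1$, the cubical complex $\Smn$ is $\mathrm{CAT}(0)$.
\end{theorem}

This property is what allows one to move the arm optimally, using the algorithms of Ardila, Baker, and Yatchak \cite{ABY}, who settled the case $m=1$.

The proof in \cite{ABCG} uses the correspondence between rooted $\mathrm{CAT}(0)$ cubical complexes and \emph{posets with inconsistent pairs}, or PIPs \cite{AOS}. It encodes positions as coral tableaux and covers $\Smn$ by subcomplexes indexed by their shapes. It then makes the vertices of each piece into a distributive lattice, finds the join-irreducibles, applies Birkhoff's theorem, and checks that the pieces fit together. Denniston, Muth, and Singh \cite{DMS} follow the same plan for an arm over a graph.

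Our proof of Theorem \ref{th:main} uses none of these constructions. We observe that the moves which carry a joint to the right never interfere with each other, so at each position they span a single cube. Collapsing these cubes one at a time contracts $\Smn$ to the horizontal position. Gromov's criterion, the only outside result we need, finishes the proof.

Applying Gromov's criterion to robots is an idea of Abrams and Ghrist \cite{AG}. They verified its local half for a large class of systems. They also proved contractibility, by induction on the length, for an arm in a quadrant whose links point only up or right, and compared this to pulling a string taut. This topological route is mentioned, but not taken, in \cite[Section 4.2]{ABCG}. The way we collapse cubes is standard: it is the easiest case of Bestvina--Brady Morse theory \cite{BB}, and it is close to Sageev's argument for simple connectivity \cite{Sa}. What we add is Lemma \ref{lem:right}, which makes these tools apply to the tunnel.

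The original proof also identifies the PIP of $\Smn$. The same rightward moves give this refinement directly, without lattices or gluing.

\begin{theorem}[{\cite[Theorem 5.5]{ABCG}}]\label{th:PIP}
The complex $\Smn$, rooted at the horizontal position, is isomorphic to the rooted complex $X(\Cmn)$ of the coral PIP $\Cmn$.
\end{theorem}

The paper is organized as follows. Section \ref{sec:space} defines $\Smn$. Section \ref{sec:main} proves Theorem \ref{th:main}. Section~\ref{sec:PIP} recalls the coral PIP and proves Theorem \ref{th:PIP}. Section \ref{sec:future} comments on two other arms.

\section{\textsf{The configuration space}}\label{sec:space}

Let $e=(1,0)$. A position, or \emph{state}, of $R_{m,n}$ is a sequence $P=(p_0,\ldots,p_n)$ of distinct points of the tunnel $\mathbb{Z}_{\geq 0}\times\{0,\ldots,m\}$, called \emph{joints}, such that $p_0=(0,0)$ and each $p_i-p_{i-1}$ is $e$ or $(0,\pm1)$. \emph{Link $i$} joins $p_{i-1}$ to $p_i$. We write $H$ for the state whose links are all horizontal.

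A move relocates a single joint $p_i$ to a new point, its \emph{target}. For $1\leq i<n$ it is a corner switch: links $i$ and $i+1$ are two sides of a unit square, and $p_i$ jumps to the opposite corner. For $i=n$ it is an end flip, and only link $n$ changes. The move is \emph{legal} at $P$ if its target lies in the tunnel and is not a joint of $P$.

\begin{definition}[{\cite[Section 2]{ABCG}}]\label{def:space}
A set of $k$ legal moves at a state $P$ is \emph{commutative} if no two of them change the same link, and performing any subset of them gives a state. The resulting $2^k$ states are the vertices of a Euclidean unit $k$-cube, \emph{spanned} by these moves at $P$. The \emph{configuration space} $\Smn$ is the complex formed by all these cubes.
\end{definition}

The vertices of a cube are obtained by choosing, independently for each joint, among one or two locations. Hence two cubes meet in a common face or not at all. A cube is spanned by a commutative set at each of its vertices: one reverses the moves already performed.

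\section{\textsf{Right moves and the proof of Theorem \ref{th:main}}}\label{sec:main}

\subsection{\textsf{Gromov's criterion}}

A geodesic metric space is $\mathrm{CAT}(0)$ if its triangles are at least as thin as the Euclidean triangles with the same side lengths. In a cubical complex, the \emph{vertex link} at $v$ has a $(k-1)$-simplex for each $k$-cube containing $v$. A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a simplex.

\begin{theorem}[{Gromov \cite{Gr}; see \cite[II.4.1 and II.5.20]{BH}}]\label{th:Gromov}
A finite cubical complex is $\mathrm{CAT}(0)$ if it is connected and simply connected, and all its vertex links are flag simplicial complexes.
\end{theorem}

The simplices of the vertex link of $\Smn$ at $P$ are the commutative sets of moves at $P$. As in \cite{AG}, commutativity can be tested on pairs.

\begin{lemma}\label{lem:flag}
A set of legal moves at $P$ is commutative if and only if any two of them have different targets and move joints $p_i,p_j$ with $|i-j|\geq 2$. In particular, the vertex links of $\Smn$ are flag.
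\end{lemma}

\begin{proof}
The condition $|i-j|\geq 2$ says that the two moves change different links. When it holds for all pairs, any subset of the moves produces a path in the tunnel with steps up, down, and right. No target is a joint of $P$, so this path repeats a point exactly when two of the moves performed have the same target.
\end{proof}

\subsection{\textsf{Right moves}}

Each move changes the $x$-coordinate of its joint by $\pm1$. Call a legal move a \emph{right move} if the change is $+1$. If $p_i$ has a right move, then before the move
\begin{equation}\label{eq:right}
\text{link $i$ is vertical,}\qquad \text{link $i+1$ is horizontal (if $i<n$),}\qquad \text{the target is $p_{i-1}+e$.}
\end{equation}
In particular, a joint has at most one right move.

\begin{lemma}\label{lem:right}
Let $P$ be a state.

\noindent (a) The set of all right moves at $P$ is commutative.

\noindent (b) If $P\neq H$ and link $i$ is its last vertical link, then $p_i$ has a right move.
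\end{lemma}

\begin{proof}
(a) Suppose $p_i$ and $p_j$ have right moves, where $i<j$. By \eqref{eq:right}, link $i+1$ is horizontal and link $j$ is vertical, so $j\geq i+2$. The targets $p_{i-1}+e$ and $p_{j-1}+e$ differ because $p_{i-1}\neq p_{j-1}$. Now apply Lemma \ref{lem:flag}.

(b) A corner switch or an end flip takes $p_i$ to $p_{i-1}+e$, which is in the tunnel. This point is unoccupied: it lies strictly to the right of $p_0,\ldots,p_{i-1}$, and its height differs from the common height of $p_i,\ldots,p_n$.
\end{proof}

\subsection{\textsf{Proof of the main theorem}}

\begin{repmain}
For all $m,n\geq 1$, the cubical complex $\Smn$ is $\mathrm{CAT}(0)$.
\end{repmain}

\begin{proof}
By Theorem \ref{th:Gromov} and Lemma \ref{lem:flag}, it suffices to show that $\Smn$ is contractible.

Let $f(P)$ be the sum of the $x$-coordinates of the joints of $P$. Right moves increase $f$, all other legal moves decrease it, and $f$ is largest at $H$. List the states as $P_1=H,P_2,\ldots,P_N$ in weakly decreasing order of $f$, and let $X_k$ be the union of the cubes whose vertices all lie in $\{P_1,\ldots,P_k\}$. Then $X_1$ is a point and $X_N=\Smn$. We show that $X_k$ deformation retracts onto $X_{k-1}$ for $k\geq 2$.

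By Lemma \ref{lem:right}, the right moves at $P_k$ span a cube $Q$ of dimension $q\geq1$. This cube lies in $X_k$, since right moves increase $f$. Every cube of $X_k$ containing $P_k$ is a face of $Q$, since the other moves decrease $f$. Thus $X_k=X_{k-1}\cup Q$, and $X_{k-1}\cap Q$ is the union of the faces of $Q$ that miss $P_k$.

Identify $Q$ with $[0,1]^q$, with $P_k$ at the origin. Then $X_{k-1}\cap Q$ consists of the points with some coordinate equal to $1$. Sliding each point of $Q$ in the direction $(1,\ldots,1)$ until it reaches this set gives the desired deformation retraction.
\end{proof}

\section{\textsf{The coral PIP and the proof of Theorem \ref{th:PIP}}}\label{sec:PIP}

The proof of Theorem \ref{th:main} is complete. We now show that right moves also explain the finer description of $\Smn$ found in \cite{ABCG}.

\subsection{\textsf{The coral PIP}}

A \emph{PIP} is a poset $C$ with a symmetric, irreflexive relation $\nleftrightarrow$, called \emph{inconsistency}, such that $a\nleftrightarrow c$ and $c\leq c'$ imply $a\nleftrightarrow c'$. An order ideal of $C$ is \emph{consistent} if no two of its elements are inconsistent. The cubical complex $X(C)$ has the consistent order ideals as vertices, and is rooted at the empty ideal. For each such ideal $I$ and each set $M$ of maximal elements of $I$, it has a cube with vertices $I\setminus M'$ for $M'\subseteq M$. See \cite{AOS}.

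\begin{definition}[{\cite[Section 5.1]{ABCG}}]
A \emph{coral snake} is a nonempty path of distinct unit squares of the tunnel which begins at the lower left square, proceeds by steps up, down, and right, and obeys this parity rule: two successive vertical runs point the same way if and only if an even number of right steps separates them. The first column counts as an upward run, even if it has only one square.

Let $l(\lambda)$ and $w(\lambda)$ be the numbers of squares and columns of $\lambda$, and write $\lambda\preceq\mu$ if $\lambda$ is an initial segment of $\mu$. The \emph{coral PIP} $\Cmn$ consists of the pairs $(\lambda,s)$, where $\lambda$ is a coral snake and $s$ is an integer with
\[
0\leq s\leq b(\lambda):=n-l(\lambda)-w(\lambda)+1.
\]
We have $(\lambda,s)\leq(\mu,t)$ when $\lambda\preceq\mu$ and $s\geq t$, and $(\lambda,s)\nleftrightarrow(\mu,t)$ when $\lambda$ and $\mu$ are incomparable under $\preceq$.
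\end{definition}

It is convenient to read snakes as words. A \emph{walk} is a word in the letters $u=+1$ and $d=-1$ whose partial sums lie in $\{0,\ldots,m\}$. A \emph{reversal} is an occurrence of $ud$ or $du$ as consecutive letters.

\begin{lemma}\label{lem:walks}
Coral snakes are in bijection with nonempty walks. The bijection respects initial segments, and the walk of $\lambda$ has $l(\lambda)$ letters and $w(\lambda)-1$ reversals.
\end{lemma}

\begin{proof}
Each step of a walk crosses one row of the tunnel. Draw a square in that row, beginning in the first column and advancing one column at each reversal. Equal consecutive letters give a vertical step in their direction, and a reversal gives a right step, so the parity rule holds.

Conversely, label the squares of a snake by $u$ and $d$, beginning with $u$ and changing the label exactly at the right steps. The parity rule says that every vertical step goes in the direction of the current label. So the labels form a walk crossing the rows of the successive squares. These constructions are mutually inverse, and have the stated properties.
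\end{proof}

From now on we identify snakes with their walks, and write $\lambda_i$ for the first $i$ letters of $\lambda$. Note that $b(\lambda_1)\geq b(\lambda_2)\geq\cdots$.

\subsection{\textsf{Proof of the structural theorem}}

\begin{reppip}
The complex $\Smn$, rooted at the horizontal position, is isomorphic to the rooted complex $X(\Cmn)$ of the coral PIP $\Cmn$.
\end{reppip}

\begin{proof}
We match $H$ with the empty ideal. The remaining vertices of both complexes will be indexed by \emph{codes}. A code is a walk $\lambda$ of length $l\geq1$, together with integers
\begin{equation}\label{eq:code}
0\leq s_1\leq\cdots\leq s_l\leq b(\lambda).
\end{equation}

\noindent\textsf{Step 1.} States other than $H$ correspond to codes.

\smallskip
A word of length $n$ in the directions $r,u,d$ describes a state exactly when its vertical letters form a walk $\lambda$ and no $u$ is next to a $d$. Such a word is built from $\lambda$ by inserting one compulsory $r$ at each reversal, and then $b(\lambda)$ \emph{spare} letters $r$ anywhere. Let $s_i$ be the number of spare letters before the $i$th vertical letter. These numbers determine the word, and are subject only to \eqref{eq:code}.

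\medskip
\noindent\textsf{Step 2.} Nonempty consistent order ideals correspond to codes.

\smallskip
To a code we assign the consistent set
\begin{equation}\label{eq:ideal}
I=\{(\lambda_i,s)\,:\,1\leq i\leq l,\ \ s_i\leq s\leq b(\lambda_i)\}.
\end{equation}
It is an order ideal: an element below $(\lambda_i,s)\in I$ has the form $(\lambda_j,t)$ with $j\leq i$ and $t\geq s\geq s_i\geq s_j$. It contains every $(\lambda_i,s_i)$, so it determines the code.

Conversely, let $I$ be a nonempty consistent order ideal. The walks occurring in $I$ are initial segments of the longest one, $\lambda$. If $i>1$ and $(\lambda_i,s)\in I$, then $(\lambda_{i-1},s)\in I$. Hence every $\lambda_i$ occurs, and the numbers $s_i=\min\{s:(\lambda_i,s)\in I\}$ satisfy \eqref{eq:code}. Since $I$ is an order ideal, it is given by \eqref{eq:ideal}.

\medskip
\noindent\textsf{Step 3.} Right moves delete maximal elements.

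\smallskip
Let the state $P$ and the ideal $I$ have the same code. The joint at the end of the $i$th vertical link always has a right move if $i=l$, by Lemma \ref{lem:right}(b). If $i<l$, it has one exactly when there is a spare $r$ between this link and the next vertical link, that is, when $s_i<s_{i+1}$. By \eqref{eq:ideal}, the maximal elements of $I$ are the pairs $(\lambda_i,s_i)$ for these same indices $i$.

If this right move is a corner switch, its only effect on the code is to add $1$ to $s_i$. If it is an end flip, then $i=l$ and $s_l=b(\lambda)$, and it erases $s_l$ and the last letter of $\lambda$. In both cases it deletes just $(\lambda_i,s_i)$ from $I$. It leaves $(\lambda_j,s_j)$ unchanged for $j\neq i$, so performing any set of right moves at $P$ deletes the corresponding set of maximal elements of $I$.

Finally, every set of right moves at a state spans a cube of $\Smn$, by Lemma \ref{lem:right}(a). Every cube arises in this way, from its vertex with the smallest value of $f$. Therefore our bijection on vertices carries the cubes of $\Smn$, with their faces, exactly onto those of $X(\Cmn)$.
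\end{proof}

\begin{remark}
The state $urrurdr$ of Figure \ref{fig:arm} has $\lambda=uud$ and $(s_1,s_2,s_3)=(0,2,2)$. Its two right moves delete $(u,0)$ and $(uud,2)$. In general, a code is a normalized form of the coral tableau of \cite{ABCG}, whose $i$th entry is $s_i+w(\lambda_i)-1$, and right moves are the ``descending'' moves which that paper matches with maximal elements. The isomorphism above is thus theirs; the normalization lets us verify it on the whole complex at once.
\end{remark}

\section{\textsf{Other arms and future directions}}\label{sec:future}

\begin{itemize}
\item
Replace $\{0,\ldots,m\}$ by the vertex set of a finite simple graph $G$, place the base over any vertex, and let vertical links run along edges of $G$. Corner switches and end flips still exchange horizontal and vertical links. This is the arm over a graph of \cite{DMS}. Sections \ref{sec:space} and \ref{sec:main} apply unchanged, with ``height'' meaning the vertex of $G$, so this configuration space is $\mathrm{CAT}(0)$ by the same proof.

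\item
The authors of \cite{ABCG} ask whether Theorem \ref{th:main} survives when links may also point left. Our argument does not answer this question: both \eqref{eq:right} and the proof of Lemma \ref{lem:right}(b) use the absence of such links.
\end{itemize}

\begin{thebibliography}{ABCG17}

\bibitem[ABCG17]{ABCG}
F.~Ardila, H.~Bastidas, C.~Ceballos, and J.~Guo, \emph{The configuration space of a robotic arm in a tunnel}, SIAM J. Discrete Math. \textbf{31} (2017), 2675--2702. arXiv:1608.04800.

\bibitem[ABY14]{ABY}
F.~Ardila, T.~Baker, and R.~Yatchak, \emph{Moving robots efficiently using the combinatorics of CAT(0) cubical complexes}, SIAM J. Discrete Math. \textbf{28} (2014), 986--1007. arXiv:1211.1442.

\bibitem[AG04]{AG}
A.~Abrams and R.~Ghrist, \emph{State complexes for metamorphic robots}, Int. J. Robotics Res. \textbf{23} (2004), 811--826. arXiv:cs/0307004.

\bibitem[AOS12]{AOS}
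F.~Ardila, M.~Owen, and S.~Sullivant, \emph{Geodesics in CAT(0) cubical complexes}, Adv. in Appl. Math. \textbf{48} (2012), 142--163. arXiv:1101.2428.

\bibitem[BB97]{BB}
M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol.~319, Springer, 1999.

\bibitem[DMS23]{DMS}
D.~Denniston, R.~Muth, and V.~Singh, \emph{The configuration space of a robotic arm over a graph}, Discrete Math. Algorithms Appl. \textbf{15} (2023), no.~7. arXiv:2111.06252.

\bibitem[Gro87]{Gr}
M.~Gromov, \emph{Hyperbolic groups}, Essays in group theory, Math. Sci. Res. Inst. Publ., vol.~8, Springer, 1987, pp.~75--263.

\bibitem[Sag95]{Sa}
M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

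\end{thebibliography}

\end{document}
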